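\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tX}{\widetilde X}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric differentials on K\"ahler hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault asked whether a projective manifold with infinite fundamental group has a nonzero symmetric differential. We answer this for K\"ahler hyperbolic surfaces with properly proximal fundamental group, by proving that their cotangent bundle is big. No linear representation of the group is needed.
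\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. A \emph{symmetric differential} on $X$ is a section of $\Sym^m\Omega_X$ for some $m\geq1$. By Hodge theory, there is a nonzero one with $m=1$ exactly when $\pi_1(X)$ has infinite abelianization. H.~Esnault asked whether there is a nonzero one of some degree as soon as $\pi_1(X)$ is infinite. The main known result is due to Brunebarbe, Klingler and Totaro.

\begin{thrm}[{\cite{BKT13}}]\label{thm:BKT}
Let $X$ be a compact K\"ahler manifold. If $\pi_1(X)$ has a finite dimensional representation with infinite image over some field, then $X$ has a nonzero symmetric differential.
\end{thrm}

The proof uses non-abelian Hodge theory and harmonic maps to buildings, so it needs a linear representation. See \cite{Deng} for a recent account. For an arbitrary infinite fundamental group, Brunebarbe and Campana \cite{BC16} produce sections of tensor powers of $\Omega_X$, but these need not be symmetric.

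On a surface of general type one may ask for more, namely that $\Omega_X$ be big. This holds if $c_1^2>c_2$ by Bogomolov \cite{Bog77}, and if the surface fibers over a curve of genus at least two by Sakai \cite{Sak79}. Later criteria use the singularities of the canonical model \cite{RR14} or orbifold fibrations \cite{BdOR}. An infinite fundamental group is not sufficient for bigness. See Example \ref{ex:theta}.

We replace linearity by two conditions of large scale geometry. We call a connected Galois covering $\tX\to X$ of a compact K\"ahler manifold \emph{hyperbolic} if some K\"ahler form of $X$ has a bounded primitive on $\tX$. When the universal covering is hyperbolic, $X$ is \emph{K\"ahler hyperbolic} in the sense of Gromov \cite{Gro91}.

The second condition is that the Galois group be \emph{properly proximal} in the sense of Boutonnet, Ioana and Peterson (Definition \ref{def:pp}). This class is closed under direct products. It contains the non-elementary convergence groups and the lattices in noncompact semisimple Lie groups \cite{BIP21}. It also contains the groups acting properly and non-elementarily on a proper CAT(0) space with a rank one element, and most mapping class groups \cite{HHL23}.

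\subsection{Main results}

\begin{thrm}\label{thm:main}
Let $X$ be a compact K\"ahler surface that has a hyperbolic covering with properly proximal Galois group. Then $\Omega_X$ is big. In particular, $X$ has nonzero symmetric differentials.
\end{thrm}

\begin{cor}\label{cor:main}
Let $X$ be a K\"ahler hyperbolic surface. If $\pi_1(X)$, or its quotient by some amenable normal subgroup, is properly proximal, then $\Omega_X$ is big.
\end{cor}

We deduce these from a statement that holds in every dimension.

\begin{thrm}\label{thm:alln}
Let $X$ be a smooth projective variety of dimension $n$, and let $\tX\to X$ be a hyperbolic covering with properly proximal Galois group $\Gamma$. Assume that
\begin{equation}\label{eq:growth}
h^0(X,\Sym^m\Omega_X\otimes A)=O(m^n)\quad\text{for every line bundle $A$ on $X$.}
\end{equation}
Then there are a compact $\Gamma$-space $K$ and probability measures $(\nu_y)_{y\in\tX}$ on $K$, not all equal, such that
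\begin{enumerate}
\item $\nu_{\gamma y}=\gamma_*\nu_y$ for all $\gamma\in\Gamma$ and $y\in\tX$,
\item $y\mapsto\int_Kf\,d\nu_y$ is pluriharmonic for every continuous $f:K\to\mathbb R$.
\end{enumerate}
In particular, $\tX$ carries nonconstant bounded pluriharmonic functions.
\end{thrm}

For $n=2$, condition \eqref{eq:growth} holds whenever $\Omega_X$ is not big. On the other hand, a family $(\nu_y)$ as above forces $\Omega_X$ to be big.

These results settle Esnault's question only for the surfaces in Theorem \ref{thm:main}. We do not answer it for all surfaces, and we do not prove bigness in dimension $n\geq3$.

\subsection{On the proof}
We work on the covering $(\tX\times\tX)/\Gamma$ of $X\times X$. It contains a compact copy of the diagonal, with conormal bundle $\Omega_X$. Condition \eqref{eq:growth} bounds the number of conditions for an $L^2$ section to vanish to high order along the diagonal. Counting $L^2$ sections on a covering by their jets along a compact subvariety is the method of Napier and Ramachandran \cite{NR98} for Nori's weak Lefschetz theorem \cite{Nor83}.

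From this count we construct quasi-plurisubharmonic functions $\psi$ for which $\int|\psi|^{n+1}$ is much larger than the volume of the support. Hyperbolicity implies that the Monge--Amp\`ere energy of $\psi$ in the first variable is also much larger than this volume. However, $dd^c$ of the energy in the second variable is controlled by the volume. This remains true after localizing the energy at infinity in $\Gamma$, and the measures $\nu_y$ arise in the limit.

\section{Preliminaries}

We work over $\mathbb C$ and normalize $dd^c=i\partial\bar\partial$. Forms and line bundles keep their names when pulled back to a covering. Measures on compact spaces are Radon measures.

\subsection{Big cotangent bundles}
Let $X$ be a smooth projective surface. Let $p:\mathbb P(\Omega_X)\to X$ be the bundle of lines in $T_X$, and let $\xi$ be the class of $\mathcal O(1)$. We say that $\Omega_X$ is \emph{big} if $\xi$ is big.

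\begin{lem}\label{lem:notbig}
If $\Omega_X$ is not big, then $h^0(X,\Sym^m\Omega_X\otimes A)=O(m^2)$ for every line bundle $A$.
\end{lem}

\begin{proof}
Choose a smooth surface $H\subset\mathbb P(\Omega_X)$ such that $H-p^*A$ is ample. Since $\xi$ is not big, $m\xi+p^*A-H$ has no nonzero section for $m\geq1$. Hence the sections of $m\xi+p^*A$ restrict injectively to $H$.
\end{proof}

The next lemma is an application of Bogomolov's Riemann--Roch argument \cite{Bog77}. When $N$ comes from a curve of genus at least two, it is Sakai's criterion.

\begin{lem}\label{lem:subsheaf}
Let $X$ be a surface of general type and let $N\subset\Omega_X$ be an invertible subsheaf. If $c_1(N)$ contains a closed positive current that is not supported on a curve, then $\Omega_X$ is big.
\end{lem}

\begin{proof}
Let $N\equiv D+Z$ be the Zariski decomposition, with $D$ nef. The only closed positive current in the class of $Z$ is $[Z]$, by \cite[Proposition 3.13]{Bou04}. Thus $D\not\equiv0$. Since $K_X$ is big, we get $K_X\cdot D>0$.

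Assume that $\xi$ is not big. Then $m\xi-p^*B$ is not effective if $m\geq1$ and $B$ is a big divisor on $X$. Indeed, $\xi+tp^*B$ is big for large $t$, and $(1+tm)\xi=(\xi+tp^*B)+t(m\xi-p^*B)$.

Let $A$ be an ample $\mathbb Q$-divisor. We have $T_X\simeq\Omega_X(-K_X)$, so for divisible $m$ Serre duality gives
\[
h^2(X,\Sym^m\Omega_X(mA))=h^0\bigl(X,\Sym^m\Omega_X(-(m-1)K_X-mA)\bigr)=0 .
\]
By Riemann--Roch,
\[
\vol(\xi+p^*A)\geq(\xi+p^*A)^3=c_1^2-c_2+3K_X\cdot A+3A^2 .
\]
The volume is continuous, so this also holds for $A=sD$ with $s>0$. Therefore $\xi+sp^*D$ is big for large $s$. The class $\xi-p^*D\equiv(\xi-p^*N)+p^*Z$ is pseudoeffective. Hence $(s+1)\xi=(\xi+sp^*D)+s(\xi-p^*D)$ is big, a contradiction.
\end{proof}

\subsection{Properly proximal groups}
Let $\Gamma$ be a countable group. Denote by $S(\Gamma)$ the commutative unital $C^*$-algebra of bounded functions $f$ on $\Gamma$ such that
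\[
\lim_{\gamma\to\infty}\bigl(f(\gamma s)-f(\gamma)\bigr)=0\quad\text{for every }s\in\Gamma .
\]
The group $\Gamma$ acts on $S(\Gamma)$ by left translations.

\begin{defn}\label{def:pp}
The group $\Gamma$ is \emph{properly proximal} if it is infinite and $S(\Gamma)$ has no $\Gamma$-invariant state.
\end{defn}

This is one of the equivalent conditions in \cite[Theorem 4.3]{BIP21}.

Let $\tX\to X$ be a Galois covering of a compact manifold, with group $\Gamma$. Fix a smooth compactly supported function $\rho\geq0$ on $\tX$ with $\sum_\gamma\rho(\gamma^{-1}x)=1$. For $f\in S(\Gamma)$ put
\[
\hat f(x)=\sum_{\gamma\in\Gamma}f(\gamma)\rho(\gamma^{-1}x).
\]
The map $f\mapsto\hat f$ is linear, positive and equivariant, and $\hat1=1$.

\begin{lem}\label{lem:slow}
The first and second derivatives of $\hat f$ tend to zero at infinity.
\end{lem}

\begin{proof}
Let $x$ vary in a relatively compact open set whose translates cover $\tX$. We have
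\[
\hat f(\gamma x)-f(\gamma)=\sum_s\bigl(f(\gamma s)-f(\gamma)\bigr)\rho(s^{-1}x).
\]
Only a fixed finite set of $s$ contributes, and each coefficient tends to zero as $\gamma\to\infty$.
\end{proof}

\subsection{Hyperbolic coverings}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\tX\to X$ be a covering. By a \emph{bounded primitive} of $\omega$ we mean a real $1$-form $\eta$ on $\tX$ with $L^\infty$ coefficients such that $d\eta=\omega$ as currents. If there is one, then $X$ is K\"ahler hyperbolic. Hence it is projective and of general type by \cite[\S0.4]{Gro91}.

The following inequality combines Gromov's use of $\eta$ with the iterated integration by parts of B\l ocki \cite{Blo93}.

\begin{lem}\label{lem:sobolev}
Assume that $\omega$ has a bounded primitive on $\tX$. Then there is a constant $C$ such that
\[
\int_{\tX}|u|^{n+1}\,\omega^n\leq C\int_{\tX}|u|\,(\omega+dd^cu)^n
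\]
for every smooth compactly supported $u\leq0$ with $\omega+dd^cu\geq0$.
\end{lem}

\begin{proof}
Put $U=-u$ and $\omega_u=\omega+dd^cu$. For $0\leq j\leq n$ let
\[
I_j=\int U^{n+1-j}\,\omega_u^j\wedge\omega^{n-j}.
\]
Fix $j<n$. Set $q=n+1-j\geq2$ and $T=\omega_u^j\wedge\omega^{n-1-j}$. The form $T$ is closed and positive. By Stokes and Cauchy--Schwarz,
\[
I_j=\int U^q\,d\eta\wedge T=-q\int U^{q-1}dU\wedge\eta\wedge T
\leq C'\,I_j^{1/2}\Bigl(\int U^{q-2}\,dU\wedge d^cU\wedge T\Bigr)^{1/2},
\]
where $C'$ depends only on $n$ and $\|\eta\|_\infty$. Using Stokes again,
\[
(q-1)\int U^{q-2}\,dU\wedge d^cU\wedge T=\int U^{q-1}\,dd^cu\wedge T\leq I_{j+1}.
\]
Thus $I_j\leq C'^2I_{j+1}$, and $I_0\leq C'^{2n}I_n$.
\end{proof}

\section{Sections vanishing along the diagonal}

In this section $X$ is a smooth projective variety of dimension $n$ with a K\"ahler form $\omega$, and $\tX\to X$ is any connected Galois covering with infinite group $\Gamma$. Put
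\[
M=(\tX\times\tX)/\Gamma ,
\]
where $\Gamma$ acts diagonally. This is a connected infinite covering of $X\times X$. The image $\Delta\subset M$ of the diagonal is isomorphic to $X$, and its conormal bundle is $\Omega_X$.

Let $\omega_1,\omega_2$ be the pullbacks of $\omega$ by the two projections $M\to X$, and let $\theta=\omega_1+\omega_2$. This is a complete K\"ahler metric of bounded geometry. Volumes and $L^2$ norms on $M$ are taken with respect to $\theta^{2n}$.

\subsection{Partial Bergman kernels}
We need a uniform version of the extension argument in \cite[Proposition 3.1]{Dem92}.

\begin{lem}\label{lem:extension}
There are a Hermitian line bundle $L$ on $X\times X$, with curvature form $\Theta>0$, and a constant $C$ with the following property. Let $\varphi$ be a quasi-plurisubharmonic function on $M$ with $dd^c\varphi\geq-\Theta/2$, and let $w\in M$ be a point with $\varphi(w)>-\infty$. Then there is $s\in H^0(M,L)$ such that
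\[
|s(w)|^2=e^{\varphi(w)}\quad\text{and}\quad\int_M|s|^2e^{-\varphi}\,\theta^{2n}\leq C .
\]
\end{lem}

\begin{proof}
Since $X\times X$ is compact, every $w\in M$ is the center of a coordinate ball $\{|z|<1\}$ on which all our data have bounds independent of $w$. Fix a cutoff function $\lambda$ supported in this ball and equal to $1$ near the origin. Put $\ell=2n\lambda\log|z|^2\leq0$. Choose $L$ so positive that
\[
\Theta/2+\mathrm{Ric}(\theta)+dd^c\ell\geq\theta\quad\text{for every }w.
\]
The Ohsawa--Takegoshi theorem \cite{OT87} gives a section $\sigma$ of $L$ on the ball with $|\sigma(w)|^2=e^{\varphi(w)}$ and with $\int|\sigma|^2e^{-\varphi}$ uniformly bounded. The $L^2$ estimates on complete K\"ahler manifolds \cite[Th\'eor\`eme 5.1]{Dem82} give a solution of $\bar\partial u=\sigma\,\bar\partial\lambda$ with $\int_M|u|^2e^{-\varphi-\ell}$ uniformly bounded. The section $u$ is holomorphic near $w$, and $e^{-\ell}$ is not integrable there, so $u(w)=0$. Take $s=\lambda\sigma-u$.
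\end{proof}

Fix such an $L$. Let $\mathcal H_m$ be the Hilbert space of $L^2$ holomorphic sections of $L$ on $M$ that vanish to order at least $m$ along $\Delta$. If $(s_j)$ is an orthonormal basis of $\mathcal H_m$, put
\[
B_m(w)=\sum_j|s_j(w)|^2=\sup\bigl\{|s(w)|^2: s\in\mathcal H_m,\ \|s\|\leq1\bigr\}.
\]
Part (3) below is a form of the subadditivity of \cite{DEL00}.

\begin{lem}\label{lem:bergman}\
\begin{enumerate}
\item We have $\inf_MB_0>0$. The functions $B_m$ are smooth, and they are bounded in $C^2(M)$ uniformly in $m$. They decrease to $0$ uniformly on compact sets. Moreover $dd^c\log B_m\geq-\Theta$ where $B_m>0$.
\item $\int_M(B_0-B_m)\,\theta^{2n}\leq\sum_{j<m}h^0(X,\Sym^j\Omega_X\otimes L|_\Delta)$.
\item There is $C_1\geq1$ such that $B_{nhm}\leq(C_1B_m)^h$ for all integers $m\geq1$ and $h\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lower bound on $B_0$ is Lemma \ref{lem:extension} with $\varphi=0$. The mean value inequality bounds $B_0$ from above. So in each chart $(s_j)$ is a holomorphic map to $\ell^2$ with a bound independent of $m$. The Cauchy estimates give the $C^2$ bound. The logarithm of the norm of such a map is plurisubharmonic, which gives the curvature bound. Since $M$ is connected, we have $\bigcap_m\mathcal H_m=0$. Hence $B_m$ decreases to $0$ pointwise, and Dini's theorem applies.

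(2) The integral equals $\dim\mathcal H_0/\mathcal H_m$. Taking leading terms along $\Delta$ embeds $\mathcal H_j/\mathcal H_{j+1}$ into $H^0(X,\Sym^j\Omega_X\otimes L|_\Delta)$.

(3) Let $s\in\mathcal H_{nhm}$ satisfy $\|s\|\leq1$ and $s(w)\neq0$. Apply Lemma \ref{lem:extension} to $\varphi=\frac1h\log|s|^2$. We get a section $s'$ with
\[
|s'(w)|^2=|s(w)|^{2/h}\quad\text{and}\quad\int_M|s'|^2|s|^{-2/h}\,\theta^{2n}\leq C .
\]
As $|s|^{2/h}\leq\max(1,\sup B_0)$, we have $\|s'\|^2\leq C_1$ for a uniform constant $C_1\geq 1$. Near $\Delta$ we have $|s|^{1/h}=O(\mathrm{dist}(\cdot,\Delta)^{nm})$. Since $\Delta$ has codimension $n$, convergence of the integral forces
\[
\mathrm{ord}_\Delta\, s'\geq nm-n+1\geq m.
\]
Thus $s'\in\mathcal H_m$ and $|s(w)|^{2/h}\leq C_1B_m(w)$. Take the supremum over $s$.
\end{proof}

\subsection{Large functions with small support}

\begin{prop}\label{prop:wells}
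Assume \eqref{eq:growth}. Then there is $c>0$ with the following property. For every integer $r\geq1$ there is a sequence of smooth functions $\psi_i$ on $M$, supported in compact sets $E_i$, such that:
\begin{enumerate}
\item $-2^{r+1}\leq\psi_i\leq0$ and $\theta+dd^c\psi_i\geq0$.
\item $\vol E_i\to\infty$, and on any given compact set $\psi_i$ is constant for large $i$.
\item $\int_M|\psi_i|^{n+1}\theta^{2n}\geq c\,r\vol E_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\delta>0$ with $\delta\leq\frac12\inf B_0$ and $\delta\leq(eC_1)^{-2}$. For $m\geq1$ put
\[
E(m)=\{B_m\leq\delta\}\quad\text{and}\quad V(m)=\vol E(m).
\]
The function $B_0-B_m$ is nonnegative, Lipschitz and integrable, so it tends to zero at infinity. It is at least $\delta$ on $E(m)$. Hence $E(m)$ is compact, and $V(m)=O(m^{n+1})$ by \eqref{eq:growth} and Lemma \ref{lem:bergman}(2). The sets $E(m)$ are neighborhoods of $\Delta$ that exhaust $M$. Thus $V(m)>0$ and $V(m)\to\infty$.

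Fix an integer $a$ with $2^a\geq n$. For $h\geq2$ we have $(C_1\delta)^h\leq\delta^{h/2}e^{-h}\leq\delta e^{-h}$. By Lemma \ref{lem:bergman}(3),
\begin{equation}\label{eq:scaling}
E(m)\subset\{B_{2^ahm}\leq\delta e^{-h}\}.
\end{equation}

Next we choose the orders of vanishing. The sequence $b_j=2^{-j(n+1)}V(2^j)$ is positive and bounded. There are infinitely many $j\geq r+a$ such that
\begin{equation}\label{eq:good}
b_{j-k}\geq b_j/2\quad\text{for }0\leq k\leq r+a .
\end{equation}
Indeed, if $\liminf b_j>0$, take the large terms of a subsequence converging to the lower limit. Otherwise take the $j$ with $b_j=\min_{k\leq j}b_k$.

Let $\chi:\mathbb R\to[-2^{r+1},0]$ be a smooth nondecreasing function such that:
\begin{itemize}
\item $\chi(t)=t$ on $[-2^r,-1]$ and $\chi=0$ on $[0,\infty)$,
\item $\chi$ is convex on $(-\infty,-1]$ and constant near $-\infty$,
\item the restriction of $\chi$ to $[-1,\infty)$ does not depend on $r$.
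\end{itemize}
For $m=2^j$ with $j$ as in \eqref{eq:good}, consider $\chi(\log(B_m/\delta))$. It is smooth on $M$ and supported in $E(m)$. Where $B_m<\delta/e$, its $dd^c$ is at least $-\Theta$, because there $\chi$ is convex and $0\leq\chi'\leq1$. Where $B_m\geq\delta/e$, its $dd^c$ is bounded independently of $m$ and $r$, by Lemma \ref{lem:bergman}(1). So there is $\epsilon\in(0,1]$, independent of $m$ and $r$, such that
\[
\psi=\epsilon\,\chi\bigl(\log(B_m/\delta)\bigr)
\]
satisfies (1). As $j\to\infty$, the pairs $(\psi,E(m))$ satisfy (2), since $B_m\to0$ uniformly on compact sets.

Let $h=2^k$ with $1\leq k\leq r$. By \eqref{eq:scaling} and \eqref{eq:good},
\[
\vol\{\psi\leq-\epsilon h\}\geq V(2^{j-k-a})\geq\tfrac12(2^ah)^{-(n+1)}V(m).
\]
In the formula
\[
\int_M|\psi|^{n+1}\theta^{2n}=\int_0^\infty(n+1)\,t^n\vol\{\psi\leq-t\}\,dt ,
\]
each of the $r$ intervals $[\epsilon h/2,\epsilon h]$ therefore contributes at least $\frac14(\epsilon2^{-a})^{n+1}V(m)$. This proves (3).
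\end{proof}

\section{Proofs of the main results}

\subsection{Pluriharmonic families of measures}

\begin{proof}[Proof of Theorem \ref{thm:alln}]
Choose $\omega$ so that it has a bounded primitive on $\tX$. Fix $r$, and let $(\psi,E)=(\psi_i,E_i)$ be as in Proposition \ref{prop:wells}. Put $V=\vol E$ and $\theta_\psi=\theta+dd^c\psi$. Consider the positive $(n,n)$-form
\[
J=-\psi\sum_{j=0}^n\theta_\psi^j\wedge\theta^{n-j}.
\]
It is supported in $E$. By Stokes, $\int_E\theta_\psi^j\wedge\theta^{2n-j}=V$ for all $j$. Hence
\begin{equation}\label{eq:mass}
\int_MJ\wedge\theta^n\leq(n+1)2^{r+1}V .
\end{equation}
We also have $dd^cJ=\theta^{n+1}-\theta_\psi^{n+1}$. On $E$ this is a difference of two positive forms of mass $V$, and off $E$ it vanishes. The coefficients of a positive form are dominated by its trace, so
\begin{equation}\label{eq:ddc}
\|dd^cJ\|_{L^1(M)}\leq C_nV ,
\end{equation}
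where $C_n$ depends only on $n$.

The fibers of the second projection $M\to X$ are copies of $\tX$. On each of them $\theta$ restricts to $\omega$, and $\psi$ has compact support. Apply Lemma \ref{lem:sobolev} on the fibers and integrate over $X$. Together with Proposition \ref{prop:wells}(3), this gives
\begin{equation}\label{eq:energy}
W:=\int_MJ\wedge\omega_2^n\geq\int_M|\psi|\,\theta_\psi^n\wedge\omega_2^n\geq\frac1C\int_M|\psi|^{n+1}\omega_1^n\wedge\omega_2^n\geq c'\,rV ,
\end{equation}
with $c'>0$ independent of $r$ and $i$.

Now lift $J$ to $\tX\times\tX$. For $f\in S(\Gamma)$ and a continuous compactly supported function $g$ on $\tX$, set
\[
\Lambda_{r,i}(f,g)=\frac1W\int_{\tX\times\tX}\hat f(x)\,g(y)\,J\wedge\omega_2^n .
\]
This pairing is $\Gamma$-invariant, and it is nonnegative for $f,g\geq0$. Unfolding the integral gives $\Lambda_{r,i}(1,\rho)=1$. Any $|g|$ is dominated by a finite linear combination of translates of $\rho$. So $\Lambda_{r,i}(f,g)$ is bounded independently of $r$ and $i$.

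Let $\tau$ be a smooth compactly supported $(n-1,n-1)$-form on $\tX$, and write $dd^c\tau=g_\tau\,\omega^n$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{i\to\infty}|\Lambda_{r,i}(f,g_\tau)|\leq C(f,\tau)/r ,
\end{equation}
where $C(f,\tau)$ does not depend on $r$. View $\hat f$ as a function of $x$ and $\tau$ as a form in $y$, and put $R=\hat f\,dd^c\tau-dd^c(\hat f\tau)$. The projection $\tX\times\supp\tau\to M$ is proper, and its fibers have bounded cardinality. In particular $J$ has compact support on $\tX\times\supp\tau$, and Stokes gives
\[
W\,\Lambda_{r,i}(f,g_\tau)=\int\hat f\,\tau\wedge dd^cJ+\int R\wedge J .
\]
By \eqref{eq:ddc}, the first integral is at most $C'(f,\tau)V$ in absolute value. The form $R$ is supported in $\tX\times\supp\tau$, and each of its terms contains a derivative of $\hat f$. By Lemma \ref{lem:slow}, for every $\varepsilon>0$ we have $|R|\leq\varepsilon$ outside a compact set. On that compact set $J$ is bounded independently of $i$ for large $i$, by Proposition \ref{prop:wells}(2). Using \eqref{eq:mass} and $V\to\infty$, we find
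\[
\limsup_{i\to\infty}\frac1V\Bigl|\int R\wedge J\Bigr|\leq C''(\tau)\,2^r\varepsilon .
\]
Since $\varepsilon$ is arbitrary, the left side is zero. Now \eqref{eq:claim} follows from \eqref{eq:energy}.

Let $\Lambda=\lim_r\lim_i\Lambda_{r,i}$, where both limits are taken along a nonprincipal ultrafilter. This pairing is again positive and $\Gamma$-invariant, and $\Lambda(1,\rho)=1$. By \eqref{eq:claim}, we have $\Lambda(f,g_\tau)=0$ for all $f$ and $\tau$. A distribution killed by $dd^c$ is a pluriharmonic function. Hence for each $f$ there is a pluriharmonic function $u_f$ on $\tX$ such that
\[
\Lambda(f,g)=\int_{\tX}u_f\,g\,\omega^n .
\]
The map $f\mapsto u_f$ is linear, positive and equivariant. The function $u_1$ descends to $X$, so it is constant. It is positive because $\Lambda(1,\rho)=1$.

Let $K$ be the spectrum of $S(\Gamma)$. The state $f\mapsto u_f(y)/u_1$ is a probability measure $\nu_y$ on $K$, and these measures satisfy (1) and (2). If they were all equal, we would have a $\Gamma$-invariant state on $S(\Gamma)$. This is excluded because $\Gamma$ is properly proximal.
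\end{proof}

\begin{ex}
A curve of genus at least two, with its universal covering, satisfies all the hypotheses of Theorem \ref{thm:alln}. The harmonic measures on the boundary of the disc form a family as in its conclusion.
\end{ex}

\subsection{The surface case}
A family of probability measures defines a Hermitian form, its Fisher information. As in \cite{BKT13}, we obtain bigness from a semipositive metric on $\mathcal O_{\mathbb P(\Omega_X)}(1)$ that is strictly positive somewhere.

\begin{prop}\label{prop:fisher}
Let $X$ be a smooth projective surface of general type, and let $\tX\to X$ be a connected Galois covering with group $\Gamma$. If there is a family $(\nu_y)$ as in the conclusion of Theorem \ref{thm:alln}, then $\Omega_X$ is big.
\end{prop}

\begin{proof}
Write $u_f(y)=\int f\,d\nu_y$ for real $f\in C(K)$. Work on a small coordinate ball with center $y_0$, and put $\mu=\nu_{y_0}$. Harnack's inequality, applied to $u_f$ with $f\geq0$, gives $C^{-1}\mu\leq\nu_y\leq C\mu$ on the ball. Thus $|u_f|\leq C\|f\|_{L^1(\mu)}$ there. By the Cauchy estimates, the Taylor coefficients of $u_f$ are given by integrating $f$ against functions in $L^\infty(\mu)$ whose norms grow at most exponentially. Summing the series on a smaller ball, we obtain
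\[
d\nu_y(k)=P_k(y)\,d\mu(k).
\]
Here, after discarding a $\mu$-null set, each $P_k$ is pluriharmonic and $C^{-1}\leq P_k\leq C$.

For $v\in T_y\tX$ put
\[
h_y(v)=\int_K\frac{|\partial P_k(v)|^2}{P_k(y)}\,d\mu(k).
\]
This does not change if $\mu$ is replaced by an equivalent measure. So $h$ is a smooth $\Gamma$-invariant semidefinite Hermitian form, and it descends to $T_X$. Its kernel at $y$ is the common kernel of the holomorphic $1$-forms $\partial u_f$. As the $\nu_y$ are not all equal, $h$ is not identically zero.

We will use the following computation twice. Let $g_k$ be uniformly bounded holomorphic functions, depending measurably on $k$, on a manifold that maps holomorphically to our ball. Put $Dg_k=\partial g_k-g_k\,\partial P_k/P_k$. Since $dd^cP_k=0$, we have
\[
\partial\frac{|g_k|^2}{P_k}=\frac{\bar g_k\,Dg_k}{P_k},\qquad
dd^c\frac{|g_k|^2}{P_k}=\frac{i\,Dg_k\wedge\overline{Dg_k}}{P_k}+\frac{|g_k|^2}{P_k^3}\,i\,\partial P_k\wedge\bar\partial P_k .
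\]
Let $Q=\int|g_k|^2P_k^{-1}\,d\mu$. Where $Q>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:levi}
dd^c\log Q\geq\frac1Q\int_K\frac{|g_k|^2}{P_k^3}\,i\,\partial P_k\wedge\bar\partial P_k\,d\mu(k)\geq0 .
\end{equation}
Since $Q$ is continuous, $\log Q$ is plurisubharmonic everywhere.

Assume first that $h$ is positive definite at some point $y$. Apply \eqref{eq:levi} to $g_k=\partial P_k(\sigma)$, where $\sigma$ is a local frame of $\mathcal O(-1)\subset p^*T_X$. We see that $h$ induces a singular metric on $\mathcal O(1)$ with semipositive curvature, which is smooth near the fiber over $y$.

Choose $0\neq v\in T_y$ such that $\partial P_k(v)\neq0$ for almost every $k$ with $\partial P_k(y)\neq0$. This is possible because only countably many lines can equal $\ker\partial P_k(y)$ for a set of $k$ of positive measure. Let $\zeta$ be a tangent vector to $\mathbb P(\Omega_X)$ at $[v]$ on which the curvature vanishes. By \eqref{eq:levi},
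\[
\partial P_k(v)\cdot\partial P_k(p_*\zeta)=0\quad\text{for almost every }k .
\]
The choice of $v$ gives $h_y(p_*\zeta)=0$, so $\zeta$ is vertical. On the fiber the curvature is a Fubini--Study form, so $\zeta=0$. Thus the curvature is strictly positive near $[v]$. By \cite[Theorem 1.2]{Bou02}, a line bundle is big if it has a semipositive singular metric whose curvature is smooth and strictly positive on a nonempty open set. Hence $\xi$ is big.

Assume now that $h$ has rank at most one everywhere. The forms $\partial u_f$ generate a $\Gamma$-invariant coherent subsheaf of $\Omega_{\tX}$ of rank one. It descends to $X$, and its saturation is an invertible subsheaf $N\subset\Omega_X$. Let $\alpha$ be a local generator of $N$. We have $\partial u_f\wedge\alpha=0$ for all $f$. So for almost every $k$ we get $\partial P_k\wedge\alpha=0$, that is, $\partial P_k=g_k\alpha$ with $g_k$ holomorphic. The zeros of $\alpha$ are isolated, so the $g_k$ are locally uniformly bounded by the maximum principle.

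We have $h=Q\,|\alpha|^2$. Hence the functions $\log Q$ are the local weights of a singular metric on $N$. By \eqref{eq:levi} its curvature is semipositive. On the nonempty open set where $h\neq0$, the curvature is smooth and is at least
\[
\frac1Q\Bigl(\int_K\frac{|g_k|^4}{P_k^3}\,d\mu\Bigr)\,i\,\alpha\wedge\bar\alpha\neq0 .
\]
So it is not supported on a curve, and Lemma \ref{lem:subsheaf} shows that $\Omega_X$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The surface $X$ is K\"ahler hyperbolic, so it is projective and of general type. Suppose that $\Omega_X$ is not big. By Lemma \ref{lem:notbig}, condition \eqref{eq:growth} holds with $n=2$. Theorem \ref{thm:alln} and Proposition \ref{prop:fisher} then show that $\Omega_X$ is big, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $A\subset\pi_1(X)$ be the amenable normal subgroup, possibly trivial. Let $\eta$ be a bounded primitive of a K\"ahler form $\omega$ on the universal covering. The primitives of $\omega$ of norm at most $\|\eta\|_\infty$ form a nonempty convex weak-$*$ compact set, on which $A$ acts affinely and continuously. Since $A$ is amenable, it has a fixed point. So the covering with group $\pi_1(X)/A$ is hyperbolic, and Theorem \ref{thm:main} applies.
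\end{proof}

\subsection{The role of the hypotheses}

\begin{ex}\label{ex:theta}
Let $X$ be a smooth ample divisor in an abelian threefold. It is of general type with $\pi_1(X)=\mathbb Z^6$. The restriction of a flat K\"ahler form is exact on its universal covering. The bundle $\Omega_X$ is globally generated and $\xi^3=c_1^2-c_2=0$, so it is not big. Here both hypotheses of Theorem \ref{thm:main} fail.
\end{ex}

\begin{ex}
Let $X$ be the product of an elliptic curve and a curve $C$ of genus at least two. Then $\pi_1(X)$ has the properly proximal quotient $\pi_1(C)$, but $h^0(X,\Sym^m\Omega_X)=O(m^2)$. So hyperbolicity of the covering cannot simply be dropped from Theorem \ref{thm:main}.
\end{ex}

The surface in the last example is not of general type. For surfaces of general type, hyperbolicity enters our proof only through Lemma \ref{lem:sobolev}. Proper proximality is used only to ensure that the measures $\nu_y$ vary. We do not know whether either hypothesis can be removed.

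\begin{ques}\
\begin{enumerate}
\item Is $\Omega_X$ big for every surface of general type whose fundamental group has a properly proximal quotient?
\item Is $\Omega_X$ big for every K\"ahler hyperbolic manifold $X$?
\end{enumerate}
\end{ques}

\begin{thebibliography}{BdOR26}

\bibitem[B{\l}o93]{Blo93}
Z.~B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. \textbf{41} (1993), 151--157.

\bibitem[Bog77]{Bog77}
F.~A. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[Bou02]{Bou02}
S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[Bou04]{Bou04}
S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[BIP21]{BIP21}
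R.~Boutonnet, A.~Ioana, and J.~Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 445--482.

\bibitem[BdOR26]{BdOR}
D.~Brotbek, B.~De~Oliveira, and E.~Rousseau, \emph{Surfaces of general type with extremal cotangent dimension}, arXiv:2609.18798.

\bibitem[BC16]{BC16}
Y.~Brunebarbe and F.~Campana, \emph{Fundamental group and pluridifferentials on compact K\"ahler manifolds}, Mosc. Math. J. \textbf{16} (2016), 651--658.

\bibitem[BKT13]{BKT13}
Y.~Brunebarbe, B.~Klingler, and B.~Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. \textbf{162} (2013), 2797--2813.

\bibitem[Dem82]{Dem82}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

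\bibitem[Dem92]{Dem92}
J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[DEL00]{DEL00}
J.-P. Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Den25]{Deng}
Y.~Deng, \emph{Topology, hyperbolicity, and the Shafarevich conjecture for complex algebraic varieties}, arXiv:2512.24458.

\bibitem[Gro91]{Gro91}
M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[HHL23]{HHL23}
C.~Horbez, J.~Huang, and J.~L\'ecureux, \emph{Proper proximality in non-positive curvature}, Amer. J. Math. \textbf{145} (2023), 1327--1364.

\bibitem[NR98]{NR98}
T.~Napier and M.~Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998), 375--396.

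\bibitem[Nor83]{Nor83}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[OT87]{OT87}
T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[RR14]{RR14}
X.~Roulleau and E.~Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. \textbf{163} (2014), 1337--1351.

\bibitem[Sak79]{Sak79}
F.~Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, pp.~545--563.

\end{thebibliography}

\end{document}
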